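\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\title[Optimal Eichler--Shimura relations]{Optimal Eichler--Shimura relations for local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb A}
\newcommand\bB{\mathbb B}
\newcommand\bD{\mathbb D}
\newcommand\bL{\mathbb L}
\newcommand\bF{\mathbf F}
\newcommand\bN{\mathbf N}
\newcommand\bQ{\mathbf Q}
\newcommand\bZ{\mathbf Z}
\newcommand\Qlbar{\overline{\mathbf Q}_\ell}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
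\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\spe{\mathrm{sp}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{abstract}
We sharpen the Eichler--Shimura relations for local Shimura varieties, with integral coefficients and for every $\ell\neq p$. The Hecke polynomial is replaced by its radical, which is the minimal polynomial of Frobenius. The exponent for inertia is replaced by one attached to the level by Lusztig's theory of cells. At hyperspecial level we obtain all relations. The main step shows that Hecke translates of parahoric compact inductions on $\Bun_G$ have torsion-free endomorphism rings.
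\end{abstract}

\maketitle

\section{Introduction}

We ask which relations the Weil group and the Hecke algebra satisfy on the compactly supported cohomology of local Shimura varieties of parahoric level. We begin with unramified groups, where the answer is explicit.

Let $F/\bQ_p$ be a finite extension with ring of integers $O$ and residue field $\bF_q$. Let $\ell\neq p$ be any prime and put $\Lambda=\bZ_\ell[q^{1/2}]$. Let $G$ be a connected reductive group over $F$, and let $\mu$ be a conjugacy class of minuscule cocharacters with reflex field $E$. Write $r_\mu$ for the associated representation of $\widehat G\rtimes W_E$, and put $d=\dim r_\mu$ and $n=\langle 2\rho,\mu\rangle$. For an open compact subgroup $K\subset G(F)$, consider the complexes
\[
A_K=j_!\cInd_K^{G(F)}\Lambda,\qquad \cT_K=T_{r_\mu}(A_K)[-n](-n/2)
\]
on $\Bun_G$. Here $j$ is the inclusion of the locus of trivial bundles and $T_{r_\mu}$ is the Hecke operator of Fargues--Scholze \cite{FS}. The group $W_E$ and the Hecke algebra of $K$ act on $\cT_K$. The stalk of $\cT_K$ at $b$ is the cohomology $R\Gamma_c(\cM_{(G,b,\mu),K},\Lambda)$ of the local Shimura variety \cite[IX.3]{FS}. So an identity in $\End(\cT_K)$ holds for all $b$ at once, in the derived category of smooth representations of $J_b(F)$.

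Suppose that $G$ is unramified and that $K$ contains an Iwahori subgroup $I$. Let $\cZ$ be the spherical Hecke algebra over $\Lambda$. It acts on $A_K$ through the Bernstein isomorphism, normalized as in \cite{Kos}. Call an $L$-parameter $\varphi\colon W_F\to \widehat G(\Qlbar)\rtimes W_F$ \emph{unipotent} if it sends inertia to unipotent elements. For such a $\varphi$, the group ring $\cZ[W_E]$ acts on
\[
V_\varphi=(r_\mu\circ\varphi|_{W_E})(-n/2),
\]
with $\cZ$ acting through the Satake parameter of $\varphi$. The Hecke polynomial $H_{G,\mu}\in\cZ[X]$ is the characteristic polynomial of a geometric Frobenius lift $\sigma\in W_E$ on $V_\varphi$. (In \cite{Kos} the letter $d$ also stands for our $n$ in the twist.) Koshikawa \cite[Theorem 1.1]{Kos} proved that
\[
H_{G,\mu}(\sigma)=0,\qquad (\gamma-1)^d=0\quad(\gamma\in I_E)
\]
on $R\Gamma_c(\cM_{(G,b,\mu),K},\Lambda)$. He deduced that wild inertia acts trivially on the rational cohomology groups.

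We improve both relations. The coefficients of $H_{G,\mu}$ lie in the spherical Hecke algebra over $\bZ[1/q]$, which is a normal domain by the Satake isomorphism. Let $H^{\min}_{G,\mu}$ be the product of the distinct monic irreducible factors of $H_{G,\mu}$ over that ring.

Next, let $K^\circ$ be the intersection of $K$ with the kernel of the Kottwitz map. It is a parahoric subgroup. Let $w_K$ be the longest element of the corresponding finite subgroup of the affine Weyl group of $G_{\breve F}$. Lusztig \cite{Lus} attaches a nilpotent orbit $\cO_K\subset\Lie\widehat G$ to the two-sided cell of $w_K$. Let $h_K$ be the dominant Jacobson--Morozov cocharacter of $\cO_K$, and put
\[
n_K=\langle\mu,h_K\rangle .
\]
We have $0\le n_K\le n\le d-1$. The orbit $\cO_K$ is regular for $K=I$, so $n_I=n$. It is zero for hyperspecial $K$, and then $n_K=0$.

\begin{thm}\label{main}
Let $G$ be unramified, let $K\supset I$, and let $\sigma\in W_E$ be any geometric Frobenius lift.
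\begin{enumerate}
\item If $h\in\cZ[W_E]$ kills $V_\varphi$ for every Frobenius-semisimple unipotent parameter $\varphi$, then $h=0$ in $\End(\cT_K)$.
\item For $P\in\cZ[X]$, the following are equivalent:
\begin{enumerate}
\item $H^{\min}_{G,\mu}$ divides $P$;
\item $P(\sigma)=0$ in $\End(\cT_K)$;
\item $P(\sigma)$ kills $H^i_c(\cM_{(G,b,\mu),K},\Qlbar)$ for all $b$ and $i$.
\end{enumerate}
\item The homomorphism $I_E\to\End(\cT_K)^\times$ factors through $t_\ell\colon I_E\to\bZ_\ell(1)$, and
\[
(\gamma_0-1)(\gamma_1-1)\cdots(\gamma_{n_K}-1)=0
\]
for all $\gamma_0,\dots,\gamma_{n_K}\in I_E$. If $K$ is parahoric and $t_\ell(\gamma)\neq0$, then $(\gamma-1)^{n_K}\neq0$ in $\End(\cT_K)$.
\item If $K$ is hyperspecial, then inertia acts trivially. The annihilator in $\cZ[W_E]$ of $\cT_K$ is generated by $H^{\min}_{G,\mu}(\sigma)$ and the elements $\gamma-1$, $\gamma\in I_E$. The same is true of the annihilator of $\bigoplus_{b,i}H^i_c(\cM_{(G,b,\mu),K},\Lambda)$.
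\end{enumerate}
\end{thm}

\begin{exmp}
Let $G=\Res_{F'/F}\GL_2$ with $F'/F$ unramified of degree $f$, and let $\mu=(1,0)$ at every embedding. Then $r_\mu$ is a tensor induction and $d=2^f$. Up to rescaling $X$, in terms of Satake parameters $\alpha,\beta$,
\[
H^{\min}_{G,\mu}=(X-\alpha)(X-\beta)\prod_{i=1}^{f-1}(X^f-\alpha^i\beta^{f-i}).
\]
So the degree of the Frobenius relation drops from $2^f$ to $f^2-f+2$. The exponent for inertia drops from $2^f$ to $f+1$ at Iwahori level, and to $1$ at hyperspecial level.

For $G=\GL_m$ and $\mu=(1,0,\dots,0)$, the exponent $n_K+1$ is the number of blocks of $K^\circ$.
\end{exmp}

With $\Qlbar$-coefficients, part (1) follows quickly from the spectral action, because the space of $L$-parameters is reduced. That argument gives no control of $\ell$-torsion, and it does not distinguish the levels $K\supset I$. The next theorem supplies both. It needs no assumption on $G$. We write $\Psi(V)$ for the nearby cycles of the Satake sheaf of $V$ on the Witt vector flag variety of $K$, as defined in \cite{AGLR}.

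\begin{thm}\label{End}
Let $G$ be any connected reductive group over $F$, let $K$ be a parahoric subgroup, and let $E/F$ be a finite extension. Let $V$ be a representation of $\widehat G\rtimes I_E$ on a finite free $\bZ_\ell$-module, with $I_E$ acting through a finite quotient. Use $\bZ_\ell$-coefficients for $A_K$.
\begin{enumerate}
\item We have $\Ext^i(T_VA_K,T_VA_K)=0$ for $i<0$, and $\End(T_VA_K)$ is a free $\bZ_\ell$-module.
\item There is an injective linear map $\End(\Psi(V))\to\End(T_VA_K)$ carrying the action of each $\gamma\in I_E$ to the action of $\gamma$. In particular, $\Psi(V)$ and $T_VA_K$ have the same annihilator in $\bZ_\ell[I_E]$.
\end{enumerate}
\end{thm}

Koshikawa's method has been carried over to global Shimura varieties in \cite{DvHKZ,DvHKZ2,vdH,CHZ}. The relations there are the full Hecke polynomial and the unipotence of inertia. When the integral model of a local Shimura variety is known to be a formal scheme with the singularities of the local model (see \cite{PR} and the introduction of \cite{Gle}), inertia can be studied for each $b$ by classical nearby cycles; compare \cite{PZ}. We need no representability of these integral models. For global function field shtukas, Salmon \cite{Sal} bounded the monodromy at parahoric level by two-sided cells. Our use of \cite{Bez} follows his.

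The proof of Theorem \ref{End} borrows three further ideas. The pair of torsors in Proposition \ref{tube} is Gleason's correspondence between tubular neighborhoods \cite{Gle}. Testing inertia on a coevaluation class with independent legs goes back to Xue \cite{Xue}. The orbit-by-orbit estimate of Lemma \ref{Lang} is modelled on Zhu's computations in the Frobenius trace of the affine Hecke category \cite{Zhu}. For torsion coefficients, Zhu's category is identified with that of Fargues--Scholze in \cite{GHILZ}, where compatibility with Hecke operators is left as a conjecture. We do not use that identification.

\begin{rem}
Two questions remain open. When $K$ is not hyperspecial, we do not determine the whole annihilator of $\cT_K$ in $\cZ[W_E]$. Theorem \ref{main} determines its intersection with $\cZ[\sigma]$ and, for parahoric $K$, with $\Lambda[I_E]$, and it gives a supply of mixed relations. Also, the exponent $n_K+1$ is proved optimal for the complex $\cT_K$. We do not claim that it is attained on the stalk at a given $b$.
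\end{rem}

\section{Tubes in moduli spaces of shtukas}\label{tubes}

In this section and the next, $G$ is arbitrary, $\cG$ is a parahoric model and $K=\cG(O)$. All v-sheaves live over $k=\overline{\bF}_q$. Let $C$ be a completed algebraic closure of $F$, and put
\[
D=\Spd O_C,\qquad \eta=\Spd C,\qquad s=\Spd k .
\]
Let $\bB$ and $\bD$ be the v-sheaves sending $\Spa(R,R^+)$ to $R^+$ and to $R^{\circ\circ}$. Fix a uniformizer $\varpi$ of $F$. Its tilt $x=\varpi^\flat$ defines a map $D\to\bD$.

\subsection{Three lemmas}
To treat $\bZ_\ell$-coefficients we shall use Pontryagin duality, so we must allow torsion of unbounded exponent. A \emph{torsion complex} is a bounded complex of v-sheaves whose cohomology sheaves are filtered colimits of \'etale sheaves killed by powers of $\ell$. On a spatial diamond, cohomology commutes with these colimits. A map of v-sheaves is \emph{acyclic} if, after any base change, pullback preserves the cohomology of all torsion complexes. This can be checked v-locally on the target.

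Let $T$ be an affinoid perfectoid space with a pseudo-uniformizer $t$. Closed polydiscs of countable dimension over $T$ are acyclic. So are the annuli
\begin{equation}\label{annulus}
\{|t|^b\le|x|\le|t|^a\}\subset T\times\eta\qquad(0<a\le b\text{ rational}).
\end{equation}
Indeed, \eqref{annulus} is a limit of ordinary annuli indexed by the finite extensions of $k((x))$, and the transition maps multiply $H^1$ by the degree; compare the proof of \cite[19.5]{Sch}. Taking the union of the annuli, we see that $\eta\to s$ is acyclic.

\begin{lem}\label{ball}
A torsor under a group whose underlying v-sheaf is a countable power of $\bD$ is acyclic.
\end{lem}

\begin{proof}
We may assume that the base is $T$ and the torsor is trivial. It is then the filtered colimit of the closed polydiscs $\{|y_i|\le|t|^{a_i}\text{ for all }i\}$, over all sequences of positive rational numbers $a_i$.
\end{proof}

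The next lemma is a variant of \cite[V.4.2, V.4.3]{FS}.

\begin{lem}\label{contract}
Let $(y_1,\dots,y_e)\colon\cX\to\bD^e$ be representable in spatial diamonds, with fiber $\cX_0$ over the origin. Then $R\Gamma(\cX,\cF)\cong R\Gamma(\cX_0,\cF)$ for every torsion complex $\cF$.
\end{lem}

\begin{proof}
Write $t$ for the coordinate on an auxiliary factor $\eta$, and put $\|y\|=\max_i|y_i|$. In $\cX\times\eta$ consider the open subsets
\[
\cX_a=\{\|y\|\le|t|^a\},\qquad \cX_{[a,b]}=\{|t|^b\le\|y\|\le|t|^a\}.
\]
By \eqref{annulus}, $\cX_{[a,b]}$ is acyclic over $\cX\setminus\cX_0$ for all $a\le b$. The Mayer--Vietoris sequence for $\cX_a=\cX_b\cup\cX_{[a,b]}$ therefore shows that $R\Gamma(\cX_a,\cF)\cong R\Gamma(\cX_b,\cF)$. The $\cX_b$ are spatial with intersection $\cX_0\times\eta$, so the common value is $R\Gamma(\cX_0\times\eta,\cF)$ by \cite[14.9]{Sch}. Their union is $\cX\times\eta$.
\end{proof}

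We abbreviate ``universally locally acyclic'' to ULA, and write $\cS^*$ for the relative Verdier dual of $\cS$.

\begin{lem}\label{generic}
Let $U\to D$ be compactifiable, representable in locally spatial diamonds, and of finite transcendence dimension. Let $\cS$ be a bounded ULA $\bZ_\ell$-complex on $U$, and let $Q$ be an $\ell$-power torsion abelian group. Then $R\Gamma(U,\cS\otimes Q)\cong R\Gamma(U_\eta,\cS\otimes Q)$.
\end{lem}

\begin{proof}
Multiply by an auxiliary factor $\eta$ with coordinate $t$. By descent it suffices to prove the assertion for a quasicompact open $U'\subset U\times\eta$. Let $f\colon U'\to D\times\eta$ be the projection. By \cite[IV.2.1, IV.2.25]{FS}, the complex $Rf_!(\cS^*/\ell)$ is perfect-constructible, and its dual is $Rf_*(\cS/\ell)$. The discs $B_a=\{|x|\le|t|^a\}$ shrink to the geometric point $s\times\eta$. Hence both complexes are constant on some $B_a$.

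The disc $B_a$ has trivial cohomology by the proof of Lemma \ref{contract}. So does each annulus $B_{[a,b]}$. Thus restriction from $f^{-1}(B_a)$ to $f^{-1}(B_{[a,b]})$ is an isomorphism on the cohomology of $\cS/\ell$. Both spaces are spatial, so the same holds for $\cS\otimes Q$. Let $b\to\infty$, and apply Mayer--Vietoris to $U'=f^{-1}(B_a)\cup U'_\eta$.
\end{proof}

\subsection{A presentation of the moduli space}
We work over $D^r$, with $r=1$ or $2$. Write $W(-)$ for the $O$-Witt vectors and $\phi$ for their Frobenius. Let $LG$, $L^+\cG$ and $\Fl=LG/L^+\cG$ be the Witt vector loop groups and flag variety.

For $S=\Spa(R,R^+)\to D^r$, put $\overline R=R^+/R^{\circ\circ}$ and $\xi=\prod_{i=1}^r(\varpi-[x_i])$. Define
\[
\bL^+(S)=\cG(W(R^+)),\qquad \bL(S)=\cG(W(R^+)[1/\xi]).
\]
There is a reduction map $\bL(S)\to LG(\overline R)$, written $g\mapsto\bar g$. The pair $(W(R^+),W(R^{\circ\circ}))$ is henselian and $\cG$ is smooth. Hence $\bL^+(S)\to L^+\cG(\overline R)$ is surjective. \'Etale coordinates at the identity identify its kernel $\bL^{++}$, as a v-sheaf, with a countable power of $\bD$.

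Let $\Gr$ and $\Hk$ be the Beilinson--Drinfeld Grassmannian and the local Hecke stack of $\cG$ over $D^r$. Let $\cN\to D^r$ be the moduli space of $\cG$-shtukas for $b=1$, with no bound \cite[Lectures 23 and 25]{SW}. It classifies triples consisting of
\begin{itemize}
\item a $\cG$-torsor $\cE$ on $\cY_{[0,\infty)}(S)$;
\item an isomorphism $\phi^*\cE\dashrightarrow\cE$, meromorphic along $\xi=0$;
\item a $\phi$-equivariant trivialization $\iota$ of $\cE$ near $\infty$.
\end{itemize}
The group $G(F)$ acts through $\iota$, and completion along $\xi=0$ gives a map $\cN\to\Hk$. We use the same symbol for a complex on $\Hk$ and its pullbacks.

Products of points form a basis of the v-topology. If $S$ is a product of points, every $\cG$-torsor on $\cY_{[0,\infty]}(S)$ is trivial. This is Ansch\"utz's theorem \cite{Ans}; see \cite{Gle} or \cite[\S3.2]{PR} for products of points, applied to $\Res_{O/\bZ_p}\cG$. Moreover, the ring of global functions on $\cY_{[0,\infty]}(S)$ is $W(R^+)$ \cite{Ked}. The following description is essentially in \cite{Gle}.

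\begin{lem}\label{presentation}
If $S$ is a product of points, then $\Gr(S)=\bL(S)/\bL^+(S)$ and
\[
\cN(S)=\{(g,h)\in\bL(S)\times LG(\overline R):\bar g=h^{-1}\phi(h)\}/\bL^+(S),
\]
for the free action $(g,h)u=(u^{-1}g\phi(u),h\bar u)$.
\end{lem}

\begin{proof}
In both cases, extend the torsor across $\infty$ by the given trivialization, and trivialize it on $\cY_{[0,\infty]}(S)$. This proves the first assertion. It also gives the second, with a free action, except that $h$ is replaced by an element $\tilde h\in G(B)$ with $g=\tilde h^{-1}\phi(\tilde h)$. Here $B$ is the ring of germs of functions at $\infty$:
\[
B=B^+[1/\varpi],\qquad B^+=\varinjlim_t B_t^+,\qquad B_t^+=W(R^+)\langle[t]/\varpi\rangle,
\]
where $t$ runs over the pseudo-uniformizers.

We have $B_t^+/\varpi=(R^+/t)[y]$ with $y=[t]/\varpi$, and $y$ dies in $B^+_{t^{1/q}}/\varpi$. So $B^+/\varpi=\overline R$, and $B^+\to W(\overline R)$ is surjective with kernel $J=\bigcap_m\varpi^mB^+$. The ideal $J$ is henselian and $\varpi$-divisible. Hence $G(B)\to LG(\overline R)$ is surjective with kernel $\cG(J)$. It remains to show that a given $h$ has a unique lift $\tilde h$ with $g=\tilde h^{-1}\phi(\tilde h)$. For this it suffices that $u\mapsto u^{-1}\phi(u)$ be a bijection of $\cG(J)$.

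Let $a\in B_t^+$ lie in $J$. For every $m$ there is an $i$ with $a\in\varpi^mB^+_{t^{1/q^i}}$, and then $\phi^i(a)\in\varpi^mB_t^+$. Thus $\phi^i(a)\to0$ in $B_t^+$. It follows that $1$ is the only $\phi$-fixed element of $\cG(J)$. It also follows that for $v\in\cG(J)$ the product $u=\cdots\phi^2(v)^{-1}\phi(v)^{-1}v^{-1}$ converges, and $u^{-1}\phi(u)=v$.
\end{proof}

\subsection{Cohomology of tubes}
For a perfect (ind-)scheme $Y$, let $Y^\diamond$ and $Y^\spe$ be the v-sheaves associated with $S\mapsto Y(R^+)$ and $S\mapsto Y(\overline R)$. Both constructions commute with fiber products and take \'etale covers to surjections. Lemma \ref{presentation} gives maps
\[
\cN\to\Fl^\spe,\quad(g,h)\mapsto h,\qquad\qquad \Gr\to\Fl^\spe,\quad g\mapsto\bar g .
\]
Let $Y$ be a separated perfect scheme, perfectly of finite type, with a map to $\Fl$. Let $\cN_Y$ and $\Gr_Y$ be the pullbacks of $Y^\spe$ along these maps. If $Y$ is a closed subscheme of $\Fl$, then $\cN_Y$ is open in $\cN$, being the locus where finitely many local equations are topologically nilpotent. These open subsets exhaust $\cN$.

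The rule $h\mapsto(h^{-1}\phi(h),\bar h)$ defines a map $Y^\diamond\to\cN_Y$ over the special point. Its composite with $\cN\to\Hk$ is induced by
\[
\inv\colon\Fl\to L^+\cG\backslash\Fl,\qquad h\mapsto h^{-1}\phi(h).
\]

\begin{prop}\label{tube}
Let $\cF$ be a torsion complex on $\Hk$ with bounded support.
\begin{enumerate}
\item Restriction gives $R\Gamma(\cN_Y,\cF)\cong R\Gamma(Y^\diamond,\cF)$.
\item Let $r=1$ and $\cF=\cS\otimes Q$, with $\cS$ ULA and $Q$ an $\ell$-power torsion group. Then restriction gives $R\Gamma(\cN_Y,\cF)\cong R\Gamma(\cN_{Y,\eta},\cF)$.
\end{enumerate}
\end{prop}

\begin{proof}
All terms satisfy \'etale descent in $Y$. So we may assume that $Y$ is affine and that $Y\to\Fl$ lifts to $h_0\colon Y\to LG$. Put $g_0=h_0^{-1}\phi(h_0)$, and let $P$ be the v-sheaf of pairs $(g,y)\in\bL\times Y^\spe$ with $\bar g=g_0(y)$. Form $\Gr_Y$ using the map $g_0\colon Y\to\Fl$. By Lemma \ref{presentation}, we have two $\bL^{++}$-torsors
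\[
\cN_Y\longleftarrow P\longrightarrow\Gr_Y .
\]
The first is $(g,y)\mapsto(g,h_0(y),y)$, for the action by $\phi$-conjugation. The second is $(g,y)\mapsto(g\bL^+,y)$, for right translation. The two maps from $P$ to $\Hk$ agree, and the maps from $Y^\diamond$ to both sides lift to $y\mapsto(g_0(y),\bar y)$. By Lemma \ref{ball}, we may replace $\cN_Y$ by $\Gr_Y$.

Choose a closed immersion $Y\subset\bA^m$. The graph of $g_0$ is then a closed subscheme of $\Fl\times\bA^m$. Let $U\subset\Gr\times\bB^m$ be its tube, an open subsheaf. The projection $U\to\Gr_Y$ is a $\bD^m$-torsor, compatibly with the maps from $Y^\diamond$. So we may replace $\Gr_Y$ by $U$. Now (2) follows from Lemma \ref{generic}, applied to the support of $\cS$ in $U$.

For (1), embed $\cG$ as a closed subgroup of some $\SL_c$. Let $\bL^N\subset\bL$ be the locus where $\xi^Ng$ has entries in $W(R^+)$. Take $N$ so large that $\bL^N$ contains the support of $\cF$ and the image of $g_0$, and intersect $U$ with $(\bL^N/\bL^+)\times\bB^m$. The Teichm\"uller coordinates of $\xi^Ng$ embed $\bL^N$ as a Zariski closed subsheaf of $D^r\times\bB^{\bN}$. Its special fiber is $(LG^N)^\diamond$ for an affine closed subscheme $LG^N\subset LG$.

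Let $\widetilde Y\subset LG^N\times\bA^m$ be the preimage of the graph. Its complement is quasicompact, so it is the zero locus of finitely many functions $f_1,\dots,f_e$. Lift these to perfect polynomials in the coordinates. The preimage $\widetilde U\subset\bL^N\times\bB^m$ of $U$ is the locus where all $f_i$ are topologically nilpotent. The map
\[
(x_1,\dots,x_r,f_1,\dots,f_e)\colon\widetilde U\times(\bL^+)^i\to\bD^{r+e}
\]
is representable in affinoid perfectoid spaces for every $i\ge 0$. Its fiber over the origin is $\widetilde Y^\diamond\times(\bL^+)^i$. As $i$ varies, the sources and these fibers form the \v Cech nerves of $\widetilde U\to U$ and $\widetilde Y^\diamond\to Y^\diamond$. So (1) follows from Lemma \ref{contract} and descent.
\end{proof}

\section{Proof of Theorem \ref{End}}

The square root of $q$ matters only for the action of Frobenius, so we use $\bZ_\ell$-coefficients in this section.

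\subsection{Nearby cycles}
We use two known results.

First, restriction to $\eta$ is an equivalence between ULA complexes with bounded support on $\Hk_D$ and on $\Hk_\eta$. The restriction of such a complex to $s$ comes from a constructible complex on $L^+\cG\backslash\Fl$ \cite[Theorem 1.8 and \S6]{AGLR}. Thus the Satake sheaf $\cS_V$ of a representation $V$ of $\widehat G$ extends uniquely over $D$, and $\Psi(V)$ is by definition its special fiber. By uniqueness, $\Psi$ is monoidal, it commutes with Verdier duality, and an action of $I_E$ on $V$ makes the extension equivariant.

Second, for an Iwahori model $\cI$ of $G_{\breve F}$, convolution with $\Psi_{\cI}(V)$ is perverse t-exact \cite[Theorem 1.1 and \S4]{ALWY}. In the body of that paper the group is arbitrary and the coefficient field may be $\bF_\ell$.

The same exactness then holds for $\cG$. Indeed, take $\cI\to\cG_{\breve O}$ and let $p\colon\Fl_{\cI}\to\Fl$ be the smooth proper projection. Proper base change gives $p_*\Psi_{\cI}(V)=\Psi(V)$. Hence $p^*(\Psi(V)*\cB)=\Psi_{\cI}(V)*p^*\cB$ for every $\cB$ on $L^+\cG\backslash\Fl$.

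\begin{lem}\label{Lang}
Let $\cP$ be a constructible $\bF_\ell$-complex with bounded support on $L^+\cG\backslash\Fl$ such that $\cP*(-)$ is right t-exact. Let $\cO\subset\Fl$ be an $L^+\cG$-orbit, and let $\Gamma=\cG(O/\varpi^m)$ with $m$ large. Then
\[
R\Gamma_c(\cO,\inv^*\cP)\otimes^L_{\bF_\ell[\Gamma]}\bF_\ell
\]
lies in degrees $\le0$.
\end{lem}

\begin{proof}
Let $w\in LG(k)$ represent a point of $\cO$, and let $\cO'$ be the orbit of $\phi(w)$. The orbits of $w^{\pm1}$ and $\phi(w)^{\pm1}$ all have the same dimension $l$. Let $\cK$ be the pullback of $\cP$ along $\cO'\to\Fl$, $y\mapsto w^{-1}y$. Let $\cB$ be the extension by zero of the constant sheaf on the orbit of $\phi(w)^{-1}$. By the definition of convolution, $R\Gamma_c(\cO',\cK)$ is the stalk of $\cP*\cB$ at $w^{-1}$. Now $\cB$, and hence $\cP*\cB$, lies in perverse degrees $\le l$. Since $w^{-1}$ lies on an orbit of dimension $l$, the complex $R\Gamma_c(\cO',\cK)$ lies in degrees $\le0$.

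Let $H$ be the $m$-th jet group of $\cG$. It is connected and $H(\bF_q)=\Gamma$. The orbit maps $\rho\colon H\to\cO$ and $\rho'\colon H\to\cO'$ at $w$ and $\phi(w)$ are torsors under connected groups of dimension $c=\dim H-l$. So the sheaves $R^i\rho_!\bF_\ell$ and $R^i\rho'_!\bF_\ell$ are $H$-equivariantly constant. They vanish for $i>2c$ and have rank one for $i=2c$.

Let $\lambda\colon H\to H$, $u\mapsto u^{-1}\phi(u)$, be the Lang map, a $\Gamma$-torsor. Since $\inv(uw)=w^{-1}\lambda(u)\phi(w)$, we have $\rho^*\inv^*\cP=\lambda^*\rho'^*\cK$, equivariantly for $\Gamma$. Therefore
\[
R\Gamma_c(H,\rho^*\inv^*\cP)\otimes^L_{\bF_\ell[\Gamma]}\bF_\ell=R\Gamma_c(H,\rho'^*\cK).
\]
The right side lies in degrees $\le2c$. If the complex in the statement has its top nonzero cohomology in degree $a$, then the left side is nonzero in degree $a+2c$, by the Leray spectral sequence for $\rho$. Hence $a\le0$.
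\end{proof}

\subsection{Proof of (1)}
Take $r=1$, and let $W$ be a representation of $\widehat G$ on a finite free $\bZ_\ell$-module. As in \cite[IX.3]{FS},
\[
M:=j^*T_WA_K=R\Gamma_c(\cN_\eta,\cS_W),\qquad R\Hom(A_K,T_WA_K)=R\Gamma(K,M).
\]
(We orient $\Hk$ so that this holds. The other orientation twists $W$ by the Chevalley involution, which affects nothing below.) For an open subset $U\subset\cN_\eta$, the complex $R\Gamma_c(U,\cS_W)$ is the colimit of the corresponding $\ell$-adic complexes of its quasicompact open subsets. Since $\cN_\eta$ is \'etale over $\Gr_\eta$, these are perfect and uniformly bounded. Put $Q=\bQ_\ell/\bZ_\ell$. Verdier duality gives
\begin{equation}\label{Pontryagin}
R\Hom_{\bZ_\ell}(R\Gamma_c(U,\cS_W),Q)=R\Gamma(U,\cS_W^*\otimes Q).
\end{equation}

Let $Y\subset\Fl$ be a closed finite union of $L^+\cG$-orbits, and put $M_Y=R\Gamma_c(\cN_{Y,\eta},\cS_W)$. Then $M=\varinjlim_YM_Y$. As $Y$ is proper, it has the same cohomology as $Y^\diamond$ \cite[\S27]{Sch}. So \eqref{Pontryagin} and Proposition \ref{tube} identify the Pontryagin dual of $M_Y$ with $R\Gamma(Y,\inv^*\Psi(W)^*)\otimes Q$. A module embeds in its double Pontryagin dual. Hence $M_Y$ is perfect, and
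\begin{equation}\label{MY}
M_Y\cong R\Hom_{\bZ_\ell}\bigl(R\Gamma(Y,\inv^*\Psi(W)^*),\bZ_\ell\bigr).
\end{equation}

This isomorphism comes from $K$-equivariant restriction maps, and is natural in $Y$ and $W$. Proposition \ref{tube} also applies with $Q$ replaced by the group of locally constant functions $K^i\to Q$. So these restriction maps remain isomorphisms on the quotient stacks by a small congruence subgroup $K'\subset K$. Thus \eqref{MY} holds in the derived category of $K/K'$-modules.

Suppose that $Y'\subset Y$ is closed and $\cO=Y\setminus Y'$ is a single orbit. Let $M_\cO$ be the cone of $M_{Y'}\to M_Y$. By \eqref{MY}, the complex $R\Gamma(K,M_\cO)\otimes^L\bF_\ell$ is dual to the complex of Lemma \ref{Lang} for $\cP=\Psi(W)^*/\ell$. The lemma applies, because $\cS_W^*$ is again a Satake sheaf. So $R\Gamma(K,M_\cO)\otimes^L\bF_\ell$ lies in degrees $\ge0$. The complex $R\Gamma(K,M_\cO)$ has finitely generated cohomology groups. By Nakayama's lemma it lies in degrees $\ge0$, and its $H^0$ is finite free.

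Enumerate the orbits, starting with the base point $e$, so that each initial segment has closed union. The functor $R\Gamma(K,-)$ commutes with filtered colimits that are uniformly bounded below. We conclude that $R\Hom(A_K,T_WA_K)$ lies in degrees $\ge0$. Its $H^0$ is free and contains $H^0R\Gamma(K,M_{\{e\}})$. Taking $W=V^\vee\otimes V$ proves (1), since $T_{V^\vee}$ is adjoint to $T_V$.

\subsection{Proof of (2)}
By \eqref{MY}, $M_{\{e\}}$ is the costalk of $\Psi(W)$ at $e$. It lies in degrees $\ge0$ by perversity, and $K$ acts on it through the connected group $L^+\cG$. So $H^0R\Gamma(K,M_{\{e\}})=\Hom(\delta,\Psi(W))$, where $\delta$ is the convolution unit. We have obtained an injection
\[
\beta\colon\Hom(\delta,\Psi(W))\to\Hom(A_K,T_WA_K),
\]
natural in $W$. For trivial $W$ it sends the identity to the identity, since then the support of $\cS_W$ in $\cN_\eta$ is $G(F)/K$ and the tube of $e$ is its base point.

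Now let $W=V^\vee\otimes V$. By adjunction, $\beta$ becomes an injection $\End(\Psi(V))\to\End(T_VA_K)$. The group $I_E^2$ acts on $\Psi(W)=\Psi(V^\vee)*\Psi(V)$ and on $T_W=T_{V^\vee}T_V$. On both sides, the endomorphism $\gamma$ corresponds to the translate by $(1,\gamma)$ of the class of the coevaluation $1\to W$. These two classes correspond under $\beta$ by naturality. It remains to prove that $\beta$ is $I_E^2$-equivariant.

The map $\Hom(A_K,T_WA_K)\to H^0(M)$ is injective, since it is so after inverting $\ell$ and its source is torsion-free. So we may regard $\beta$ as a map to $H^0(M)$.

Let $\cN^{(2)}$ be the space $\cN$ for $r=2$. Its restriction to the diagonal $D\subset D^2$ is the space for $r=1$. Let $\cS$ be the convolution of $\cS_{V^\vee}$ and $\cS_V$ over $D^2$. It is ULA and $I_E^2$-equivariant. It restricts to $\cS_W$ on the diagonal, and over $\eta^2$ it is the kernel of the two-leg Hecke operator. Put $\cF=\cS^*\otimes Q$. Apply Proposition \ref{tube}(1) for $r=1,2$ and Proposition \ref{tube}(2), and pass to the limit over $Y$. With \eqref{Pontryagin}, this shows that restriction to the generic diagonal is an isomorphism
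\begin{equation}\label{twolegs}
H^0(\cN^{(2)},\cF)\cong\Hom(H^0(M),Q).
\end{equation}
Write $\langle\alpha,m\rangle$ for the resulting pairing.

This pairing is $I_E^2$-invariant. To see this, let $\Omega\subset\eta^2$ be the open subset $|x_1|=|x_2|$. It is stable under $I_E^2$ and contains the diagonal. It is connected by \eqref{annulus}. On $\Omega$ the two legs never differ by a nonzero power of Frobenius. Hence $\cN^{(2)}|_\Omega$ is the space of modifications on the Fargues--Fontaine curve that defines the two-leg Hecke operator \cite[IX.3]{FS}. Its relative homology is therefore the constant complex $M$ on $\Omega$, with the equivariant structure given by the action of $I_E^2$ on $T_W$ \cite[IX.2.3]{FS}. Pairing $\alpha$ with $m$ fiberwise gives an element of $H^0(\Omega,Q)=Q$, equivariantly for $I_E^2$. Its value on the diagonal is $\langle\alpha,m\rangle$, and $I_E^2$ acts trivially on constant functions. This proves the invariance.

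Finally, let $\alpha_e$ be the restriction of $\alpha$ to the point $\{e\}^\diamond\to\cN^{(2)}$, which is fixed by $I_E^2$. By the construction of $\beta$, we have $\langle\alpha,\beta(m_0)\rangle=\langle\alpha_e,m_0\rangle$, where the right side pairs the stalk of $\Psi(W)^*\otimes Q$ with the costalk of $\Psi(W)$. For $\gamma\in I_E^2$ we get
\[
\langle\alpha,\gamma\beta(m_0)\rangle=\langle\gamma^{-1}\alpha,\beta(m_0)\rangle=\langle\gamma^{-1}\alpha_e,m_0\rangle=\langle\alpha,\beta(\gamma m_0)\rangle .
\]
By \eqref{twolegs}, $\gamma\beta(m_0)=\beta(\gamma m_0)$. This completes the proof of Theorem \ref{End}. \qed

\section{Monodromy of nearby cycles}

From now on $G$ is unramified.

\begin{prop}\label{order}
Let $K$ be parahoric. Then $\gamma\in I_E$ acts on $\Psi(r_\mu)\otimes\Qlbar$ as $\exp(t_\ell(\gamma)N)$, where $N^{n_K}\neq0$ and $N^{n_K+1}=0$.
\end{prop}

\begin{proof}
The action is unipotent by \cite[Theorem 1.1]{ALWY}, so it has this form for some nilpotent $N$. To find the order of $N$, we may pass to an unramified extension and assume that $G$ is split. We may also assume that $G$ is adjoint and simple. Put $\Psi=\Psi(r_\mu)\otimes\Qlbar$. Let $\Psi'$ be Gaitsgory's nearby cycle sheaf \cite{Gai} for $r_\mu$ on the partial affine flag variety of the same type over $\bF_q((t))$.

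Both $\Psi$ and $\Psi'$ are perverse. Over every finite extension of $\bF_q$, their Frobenius traces are given by the same central function in the parahoric Hecke algebra, by \cite[Theorem 1.3]{AGLR} and \cite{Gai}. On both flag varieties, the intersection complexes of Schubert varieties give the Kazhdan--Lusztig basis, as one sees from Demazure resolutions. So each intersection complex occurs in $\Psi$ and in $\Psi'$ with the same weights.

On both sheaves, the monodromy filtration is the weight filtration. For $\Psi'$ this is Gabber's theorem \cite[5.1.2]{BB}. As $\mu$ is minuscule, $\Psi$ is the sheaf of nearby cycles of a projective local model with smooth generic fiber \cite[Theorem 1.2]{AGLR}. For $\Psi$ the claim is therefore \cite[Theorem 1.4.2]{HZ}, as noted in \cite[\S1.3]{ALWY}. In each case, the largest $i$ with $N^i\neq0$ is the largest weight. So it suffices to treat $\Psi'$.

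Let $Z$ be Gaitsgory's functor at Iwahori level, and let $L$ be the intersection complex of $w_K$. The pullback of $\Psi'$ to the full affine flag variety is a shift of $Z(r_\mu)*L$. By adjunction, the endomorphism $N^i$ of this sheaf corresponds to a map $L\to Z(r_\mu^\vee\otimes r_\mu)*L$. Since $L$ is simple, this map vanishes if and only if it vanishes in the Serre quotient by the cells strictly below that of $w_K$.

The element $w_K$ is a Duflo involution. By \cite[\S5]{Bez}, the functor $V\mapsto Z(V)*L$ to this quotient is identified with restriction from $\widehat G$ to a subgroup. Under this identification, the logarithm of monodromy is the action of an element of $\cO_K$. The $i$-th power of such an element is nonzero on $r_\mu$ exactly when $i\le\langle\mu,h_K\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to characteristic zero}
We first check that Theorem \ref{End}(1) holds for every $K\supset I$. Put $\Delta=K/K^\circ$. The moduli space of level $K^\circ$ is a finite \'etale $\Delta$-torsor over that of level $K$. The Hochschild--Serre spectral sequence gives
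\[
R\Hom(A_K,T_WA_K)=R\Gamma\bigl(\Delta\times\Delta,R\Hom(A_{K^\circ},T_WA_{K^\circ})\bigr).
\]
So the left side lies in degrees $\ge0$ and has torsion-free $H^0$. It also equals $R\Gamma(K,M)$ with $M$ bounded below, so it commutes with flat extension of scalars. Therefore
\begin{equation}\label{inject}
\End(\cT_K)\hookrightarrow\End(\cT_K\otimes\Qlbar).
\end{equation}

\subsection{Spectral action}
Let $\cU\subset Z^1(W_F,\widehat G)_{\Qlbar}$ be the open and closed subscheme of unipotent parameters. It is reduced \cite{BG,DHKM}. Choose a finite unramified extension $F'/F$ splitting $G$. The points of $\cU$ are the pairs $(g,N)$, where $g\in\widehat G\rtimes\Gal(F'/F)$ lies over Frobenius, $N\in\Lie\widehat G$, and $\Ad(g)N=q^{-1}N$.

\begin{lem}\label{dense}
The points with $g$ semisimple are Zariski dense in $\cU$.
\end{lem}

\begin{proof}
Fix $N$ and extend it to an $\mathfrak{sl}_2$-triple with cocharacter $\lambda$. The centralizer of $N$ in $\widehat G\rtimes\Gal(F'/F)$ is $U_N\rtimes R_N$. Here $R_N$ is the reductive centralizer of the triple, and $U_N$ is unipotent with positive $\lambda$-weights. The possible $g$ are the elements $uz\lambda(q^{-1/2})$, with $u\in U_N$ and $z\in R_N$ lying over Frobenius. Elements of finite order are dense in $R_N$. If $z$ has finite order, then $z\lambda(q^{-1/2})$ is semisimple and has no eigenvalue $1$ on $\Lie U_N$. Hence every $uz\lambda(q^{-1/2})$ is $U_N$-conjugate to it.
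\end{proof}

With $\Qlbar$-coefficients the spectral action exists for every $\ell$ \cite[X.1.1]{FS}. It identifies $T_{r_\mu}$, with its $W_E$-action, with the action of the vector bundle $\varphi\mapsto r_\mu\circ\varphi$. (To pass from $W_F$ to $W_E$, write $r_\mu$ as a summand of its induction.)

View $z\in\cZ$ as an invariant function on $\cU$, extended by zero. An irreducible representation with $K$-fixed vectors is a subquotient of an unramified principal series. So its Fargues--Scholze parameter is its Satake parameter \cite[IX.6, IX.7.3]{FS}. Hence the spectral action and the Hecke action of $z$ agree on all such representations, and therefore on $A_K\otimes\Qlbar$. Taking $z=1$, we see that $A_K\otimes\Qlbar$ is supported on $\cU$. Thus $\cZ[W_E]$ acts on $\cT_K\otimes\Qlbar$ through the endomorphisms of the vector bundle $(V_\varphi)_{\varphi\in\cU}$.

\subsection{End of the proof}
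(1) By Lemma \ref{dense} and reducedness, $h$ kills this vector bundle. Now use \eqref{inject}.

(2) Let $\varphi=(g,N)$ with $g$ semisimple. Then $\varphi(\sigma)=g^{[E:F]}\exp(aN)$ for some scalar $a$. This element is conjugate to $g^{[E:F]}$, so $\sigma$ acts semisimply on $V_\varphi$. Since $H_{G,\mu}$ divides a power of $H^{\min}_{G,\mu}$, the element $H^{\min}_{G,\mu}(\sigma)$ kills $V_\varphi$. So (a) implies (b), by (1). Clearly (b) implies (c).

Assume (c). The complex $\cT_K\otimes\Qlbar$ is supported on finitely many strata and has bounded stalks. Hence $P(\sigma)^i$ acts on it by zero for all large $i$. Apply $T_{r_\mu^\vee}$ to this zero endomorphism, and compose with coevaluation and evaluation. The result is the action on $A_K\otimes\Qlbar$ of the function $\varphi\mapsto\operatorname{tr}(P(\sigma)^i\mid V_\varphi)$, so this action is zero.

Every unramified principal series has nonzero $K$-fixed vectors. So these traces vanish at every semisimple unramified $\varphi$, and $P(\sigma)$ is nilpotent on each such $V_\varphi$. It follows that $H_{G,\mu}$ divides $P^d$ at every point of $\cZ\otimes\Qlbar$, hence in $\cZ[X]$. Since $H^{\min}_{G,\mu}$ is monic and separable over the fraction field of $\cZ$, it divides $P$.

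(3) For parahoric $K$, Theorem \ref{End} shows that $\End(\Psi(r_\mu))$ is torsion-free, and that $\Psi(r_\mu)$ and $\cT_K$ satisfy the same relations in $\Lambda[I_E]$. So the assertions follow from Proposition \ref{order}. For general $K$, the complex $\cT_K\otimes\Qlbar$ is a direct summand of $\cT_{K^\circ}\otimes\Qlbar$, and we conclude by \eqref{inject}.

(4) Here $n_K=0$, so inertia acts trivially by (3). The quotient of $\cZ[W_E]$ by the elements $\gamma-1$ is $\cZ[\sigma^{\pm1}]$. Now apply (2). \qed

\section{Complements}

The vanishing of negative Ext groups makes the relations hold on the level of complexes.

\begin{cor}
In the situation of Theorem \ref{main}, the object $R\Gamma_c(\cM_{(G,b,\mu),K},\Lambda)$ is represented by a complex of smooth $J_b(F)$-representations with a commuting action of the ring $\End(\cT_K)$. In particular, the Hecke algebra and the abstract group $W_E$ act on this complex, and all relations of Theorem \ref{main} hold on each of its terms.
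\end{cor}

\begin{proof}
The algebra $R\End(\cT_K)$ has no negative cohomology. So its truncation $\tau_{\le0}$ is the ordinary ring $\End(\cT_K)$, and $\cT_K$ is a module over this ring in the $\infty$-categorical sense. The same then holds for its stalk at $b$. Modules over a $\Lambda$-algebra $B$ in the derived category of $J_b(F)$ form the derived category of smooth $B[J_b(F)]$-modules. Indeed, both categories are generated by the compact inductions of $B$ from pro-$p$ open subgroups, with the same morphisms.
\end{proof}

\begin{rem}
The assumption that $\mu$ is minuscule entered the proof of Theorem \ref{main} only through the equality of the monodromy and weight filtrations on $\Psi$. This is needed only for $N^{n_K}\neq0$. The bound $N^{n_K+1}=0$ already follows from the comparison of weights with $\Psi'$, because $N$ lowers weights by $2$. So Theorem \ref{main}, apart from the last sentence of (3), holds for every $\mu$. Here $r_\mu$ is a stable lattice in the irreducible representation of highest weight $\mu$, and one takes the cohomology of the moduli spaces of shtukas with coefficients in its Satake sheaf.
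\end{rem}

\end{document}
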